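# A short proof of the discretized sum-product theorem by adding ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the discretized sum-product theorem of Guth, Katz and Zahl for all $0<\sigma<1$, with a slightly larger exponent and no $\delta^\varepsilon$ or logarithmic loss. The proof consists of two counting lemmas. The only result it quotes is the Plünnecke–Ruzsa inequality for a single set of integers. The new step is to project a Cartesian product in two consecutive directions that it determines, and to add the ranks of the two projections.

## 1. Introduction

Fix $0<\delta\le 1$. A *cell* is an interval $[k\delta,(k+1)\delta)$ with $k\in\mathbb Z$. Write $|X|_\delta$ for the number of cells that meet $X$; this equals the $\delta$-covering number of $X$ up to a factor of 2. We write $\#X$ for cardinality, $|X|$ for Lebesgue measure, and $pX=\{px:x\in X\}$. In our statements and proofs, the constants implied by $\lesssim$, $\gtrsim$ and $O(\cdot)$ are absolute.

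**Theorem 1.** *Let $0<\sigma<1$, and let $A\subset[1,2]$ be a $\delta$-separated set with $N$ elements, where $1\le N\le\delta^{-\sigma}$. Suppose that*
$$\#(A\cap I)\le C|I|^\sigma N\qquad\text{for every interval } I \text{ with } |I|\ge\delta. \tag{1}$$
*Then*
$$|A+A|_\delta+|AA|_\delta\ \gtrsim\ C^{-3/13}\,\delta^{-c_0}N,\qquad c_0=\frac{\sigma(1-\sigma)}{13(2+\sigma)}.$$

**Corollary 2.** *Let $0<\sigma<1$, and let $E\subset[1,2]$ be a union of closed intervals of length $\delta$. Suppose that $|E|=\delta^{1-\sigma}$ and that $|E\cap I|\le C|I|^\sigma|E|$ for every interval $I$. Then*
$$|E+E|+|EE|\gtrsim C^{-3/13}\delta^{-c_0}|E|.$$

Guth, Katz and Zahl [GKZ, Theorems 1.1 and 1.1′] obtain the gain $C^{-O(1)}\delta^{-c}$ for every $c<\frac{\sigma(1-\sigma)}{4(7+3\sigma)}$. Since $26+13\sigma<28+12\sigma$, the statements above contain both forms of their theorem, together with its endpoint.

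### Previous results

Katz and Tao [KT] posed the problem. Bourgain [B] proved that some exponent $c(\sigma)>0$ works, and [GKZ] gave an elementary proof with an explicit exponent. At $\sigma=1/2$ that exponent is $1/136$, and ours is $1/130$. Lie observed that a modification of [GKZ] gives $1/128$; see [DZ].

Much larger exponents are now known by deeper methods. Máthé and O'Regan [MO] obtain every $c<\min(\sigma,1-\sigma)/6$ from a radial projection theorem. Ren and Wang [RW] obtain every $c<\sigma/4$, for $\sigma\le2/3$, from their Furstenberg set theorem. Both results ultimately rest on Bourgain's projection theorem. The Fourier-analytic bounds of Chen [C] and Fu and Ren [FR] require $\sigma>1/2$. The latter gives the sharp range $c<(1-\sigma)/2$ for $\sigma>2/3$.

O'Regan, Shmerkin and Wang [OSW] give a short proof of Bourgain's projection theorem and of a related expansion theorem for $A+xA$, under weaker non-concentration hypotheses. They use Marstrand's theorem in higher dimensions, an iterated elimination of variables, and repeated sumset inequalities. Their exponent is smaller than that of [GKZ]. To my knowledge, the simplest previous proof of the Guth–Katz–Zahl bound for all $\sigma$ is the original one.

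### What is new

The contribution of this paper is the proof, which rests on the following observation.

Let $P\subset\mathbb R^2$ be finite, let $m_1<m_2$, and suppose that no two points of $P$ determine a slope in $(m_1,m_2)$. Then the functions $y-m_1x$ and $y-m_2x$ never put two points of $P$ in opposite orders. Replace each function by its rank among the values that it takes on $P$. *The sum of the two ranks is then injective on $P$.* Hence one of the two functions takes at least $\#P/2$ values.

In [GKZ], a gap in the set of slopes is exploited by constructing a new slope inside the gap. That slope has a more complicated arithmetic form, and controlling it accounts for much of the proof. Adding ranks shows that an *endpoint* of the gap already gives a large projection, and the argument works however short the gap is. This removes the following parts of [GKZ]:

- the multiscale uniformization (their Lemma 2.1, used twice);
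- Plünnecke's inequality for different summands and its large-subset refinements;
- the estimate for iterated sums of dilates (their Lemma 3.7);
- the dense/gap dichotomy, its inductive proof, and the separate treatment of the two cases (their Sections 4–6).

Several ideas are borrowed. Choosing a popular dilate and estimating $(a_1-a_2)A-(a_3-a_4)A$ in two ways is the scheme of Garaev [G] and [GKZ]. From [GKZ] I also take the cutoff on denominators, the choice of an unpopular direction, and the use of an extra copy of $A$ to gain the factor $p^\sigma$ in Lemma 4. The count in that lemma is modelled on the proof of Ruzsa's triangle inequality. Consecutive slopes are used, in a different way, by Solymosi [S]. The fact that the order of a projection changes only at a determined direction is classical and underlies Ungar's theorem [U]. I have not seen the sum of ranks used for this problem.

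### Notation for the proof

Let $A$ be as in Theorem 1, and put
$$K=\frac{\max(|A+A|_\delta,\,|AA|_\delta)}{N},\qquad r=\delta^{\frac{1-\sigma}{2+\sigma}}.$$
Then $K\ge1$, and taking $I=[1,2]$ in (1) shows that $C\ge1$. Also
$$\delta\le r\le1,\qquad N\delta/r^2\le r^\sigma. \tag{2}$$
Since $r^\sigma=\delta^{13c_0}$, it suffices to prove
$$K^{13}\gtrsim C^{-3}r^{-\sigma}. \tag{3}$$

## 2. One projection is large

**Lemma 3.** *Let $B\subset A$ have $n$ elements and diameter at least $r$. Then there are $p,q\in B-B$ with $0\le q\le p$ and $p\ge r$ such that*
$$|pB-qB|_\delta\ \ge\ \frac{r^{-\sigma}}{8C^2}\cdot\frac{p^\sigma n^2}{N}.$$

*Proof.* Call an ordered pair of points $u=(x,y)$, $u'=(x',y')$ of $B\times B$ *long* if $|x-x'|\ge r$, and *short* otherwise. By a *slope* we mean the number $(y-y')/(x-x')$ attached to a long pair. Both $0$ and $1$ are slopes, because $B$ has diameter at least $r$.

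There are at most $n^4$ long pairs. Averaging over $t\in(0,1)$, we find a number $t\in(0,1)$, not itself a slope, such that
$$\text{at most } 2n^4\delta/r^2 \text{ long pairs have slope within } \delta/r^2 \text{ of } t. \tag{4}$$
Let $m_1<t<m_2$ be the nearest slopes on either side of $t$. They lie in $[0,1]$, so $m_i=q_i/p_i$ for some $p_i,q_i\in B-B$ with $0\le q_i\le p_i$ and $r\le p_i\le1$. Put
$$f_i(x,y)=p_iy-q_ix,\qquad M_i=|p_iB-q_iB|_\delta\qquad(i=1,2).$$
Let $(p,q,M)$ be a triple $(p_i,q_i,M_i)$ for which $M_i$ is largest.

Number the cells that meet $f_i(B\times B)$ from left to right as $1,\dots,M_i$. Let $R_i(u)$ be the number given to the cell containing $f_i(u)$, and set
$$R=R_1+R_2.$$
Call $(u,u')$ a *collision* if $R(u)=R(u')$. The function $R$ takes at most $2M$ values on $B\times B$, so by Cauchy–Schwarz there are at least $n^4/(2M)$ collisions. We bound their number from above using the following fact.

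> $(*)$ If $(u,u')$ is a collision, and the two numbers $f_i(u)-f_i(u')$ are both $\ge0$ or both $\le0$, then both have absolute value less than $\delta$.

Indeed, the two integers $R_i(u)-R_i(u')$ are then both $\ge0$ or both $\le0$. Their sum is zero, so both vanish. Thus $f_i(u)$ and $f_i(u')$ lie in the same cell for each $i$.

*Long collisions.* If a long collision has slope $m$, then
$$f_i(u)-f_i(u')=p_i\,(x-x')\,(m-m_i).$$
Either $m\le m_1$ or $m\ge m_2$, so $(*)$ applies. It gives $|m-m_i|<\delta/r^2$ for both $i$, and hence $|m-t|<\delta/r^2$. By (4), (2) and $n\le N$, the number of long collisions is at most
$$2n^4\delta/r^2\le 2n^2Nr^\sigma.$$

*Short collisions.* There are $n^2$ choices for $u$. By (1), there are then at most $2Cr^\sigma N$ choices for $x'$. Fix $u$ and $x'$, and suppose that $R(x',y')=R(x',y'')=R(u)$. We have
$$f_i(x',y')-f_i(x',y'')=p_i(y'-y''),$$
so $(*)$ gives $|y'-y''|<\delta/p$. The possible values of $y'$ therefore lie in an interval of length $\delta/p\ge\delta$. By (1), there are at most $C(\delta/p)^\sigma N\le Cp^{-\sigma}$ of them. So the number of short collisions is at most $2C^2n^2Nr^\sigma p^{-\sigma}$.

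Since $C\ge1$ and $p\le1$, the two counts together give
$$\frac{n^4}{2M}\le 4C^2n^2Nr^\sigma p^{-\sigma},$$
which is the claim. ∎

## 3. All such projections are small

We use the following case of the Plünnecke–Ruzsa inequality; see [TV, Section 6.5] or [P].

> If $X\subset\mathbb Z$ is finite and nonempty and $\#(X+X)\le L\,\#X$, then $\#(X+X+X-X-X)\le L^5\,\#X$.

Apply it to $X=\{\lfloor a/\delta\rfloor:a\in A\}$, for which $\#X=N$ and $\#(X+X)\le2KN$. Rounding five summands changes their signed sum by $O(\delta)$, so
$$|A+A+A-A-A|_\delta\lesssim K^5N. \tag{5}$$

**Lemma 4.** *There is a set $B\subset A$ with $n\ge N/(4K^2)$ elements such that, for all $p,q\in B-B$ with $0\le q\le p$ and $p\ge\delta$,*
$$|pB-qB|_\delta\ \lesssim\ CK^{13}\cdot\frac{p^\sigma n^2}{N}.$$

*Proof.* *Choice of $B$.* By Cauchy–Schwarz, at least $N^4/|AA|_\delta\ge N^3/K$ quadruples $(a,z,b,z')\in A^4$ have $az$ and $bz'$ in the same cell. Fix a value of $b$ that occurs in at least $N^2/K$ of them. For $a\in A$, let
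$$Z(a)=\{(z,z')\in A^2:\ az\text{ and }bz'\text{ lie in the same cell}\},$$
so that $\sum_a\#Z(a)\ge N^2/K$. In a pair $(z,z')\in Z(a)$, the element $z$ determines $z'$, because $bA$ is $\delta$-separated. In particular $\#Z(a)\le N$.

List the $N$ numbers $\#Z(a)$ in decreasing order. Since $\sum_{n=1}^N n^{-1/2}\le2\sqrt N$, there is an $n$ for which the $n$-th number is at least $N^{3/2}/(2K\sqrt n)$. Let $B$ consist of the elements $a$ in the first $n$ places. Then
$$\#Z(a)\ge\frac{N^{3/2}}{2K\sqrt n}\qquad\text{for all }a\in B. \tag{6}$$
Comparing this with $\#Z(a)\le N$ gives $n\ge N/(4K^2)$.

*The count.* Write $p=a_1-a_2$ and $q=a_3-a_4$ with $a_j\in B$, and let $M=|pB-qB|_\delta$. For each cell that meets $pB-qB$, choose one pair $(x,y)\in B^2$ with $py-qx$ in that cell. Let $W$ be the set of these $M$ pairs.

Consider all tuples consisting of
$$(x,y)\in W,\qquad z_0\in A,\qquad (z_j,z_j')\in Z(a_j)\quad(j=1,2,3,4).$$
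By (6), there are at least $MN^7/(16K^4n^2)$ tuples. Label each tuple by the list of cells containing the five numbers
$$s_0=z_0-z_1'+z_2'+z_3'-z_4',$$
$$s_1=y+z_1,\qquad s_2=y+z_2,\qquad s_3=x+z_3,\qquad s_4=x+z_4.$$
By (5), the number of labels is $\lesssim K^5N\cdot(KN)^4=K^9N^5$.

We claim that each label belongs to $O(Cp^\sigma N)$ tuples. Since $|a_jz_j-bz_j'|<\delta$ for each $j$,
$$bs_0+a_1s_1-a_2s_2-a_3s_3+a_4s_4=bz_0+(py-qx)+O(\delta).$$
The numbers $b,a_1,\dots,a_4$ are fixed and lie in $[1,2]$. So the label determines $bz_0+(py-qx)$ up to an error $O(\delta)$. We now recover the tuple in three steps.

1. Since $|py-qx|\le2p$ and $p\ge\delta$, the label confines $z_0$ to an interval of length $O(p)$. By (1), there are $O(Cp^\sigma N)$ choices for $z_0$.
2. Given $z_0$, the number $py-qx$ lies in one of $O(1)$ cells. So there are $O(1)$ choices for $(x,y)\in W$.
3. Given $(x,y)$, the cell of $s_j$ determines $z_j$ for $j=1,\dots,4$, because $A$ is $\delta$-separated. In turn, $z_j$ determines $z_j'$.

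This proves the claim. Therefore
$$\frac{MN^7}{16K^4n^2}\lesssim K^9N^5\cdot Cp^\sigma N,$$
which rearranges to the stated bound. ∎

## 4. Conclusion

**Proof of Theorem 1.** Take $B$ from Lemma 4. If $B$ has diameter less than $r$, then (1) gives $N/(4K^2)\le n\le Cr^\sigma N$. This implies (3), because $K,C\ge1$.

Otherwise take $p,q$ from Lemma 3. The two lemmas give
$$\frac{r^{-\sigma}}{8C^2}\cdot\frac{p^\sigma n^2}{N}\ \le\ |pB-qB|_\delta\ \lesssim\ CK^{13}\cdot\frac{p^\sigma n^2}{N}.$$
Cancelling $p^\sigma n^2/N$ gives (3). ∎

**Proof of Corollary 2.** Let $A$ be a maximal $2\delta$-separated subset of $E$, and let $N=\#A$. Each $a\in A$ lies in an interval $I_a\subset E$ of length $\delta$, and these intervals have disjoint interiors. Together with maximality, this gives $N\delta\le|E|\le4N\delta$. In particular $N\le\delta^{-\sigma}$.

Let $I$ be an interval with $|I|\ge\delta$, and let $I^*$ be the concentric interval of length $3|I|$. Then
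$$\delta\,\#(A\cap I)\le|E\cap I^*|\le12C|I|^\sigma N\delta.$$
So Theorem 1 applies to $A$, with $12C$ in place of $C$.

For each cell that meets $AA$, choose one product $aa'$ in it. The corresponding intervals $aI_{a'}\subset EE$ contain the chosen products and have lengths between $\delta$ and $2\delta$, so they have bounded overlap. Hence $|EE|\gtrsim\delta|AA|_\delta$. The intervals $a+I_{a'}$ give $|E+E|\gtrsim\delta|A+A|_\delta$ in the same way. The corollary follows from Theorem 1 and $N\delta\ge|E|/4$. ∎
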